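\documentclass{article}
\usepackage{a4wide,enumerate,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Almost disjoint monochromatic covers of bounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pokrovskiy proved that whenever Ryser's Conjecture holds for $r$ colours and independence number $\alpha$, the $(r-1)\alpha$ monochromatic trees in the cover can be given bounded diameter. We show that under the same hypothesis the trees can also be made disjoint outside a bounded set of vertices. Moreover, for every $k$, all but $O_{r,\alpha}(k)$ vertices can be partitioned into $(r-1)\alpha$ monochromatic $k$-connected subgraphs of bounded diameter. Thus, up to a bounded number of vertices, Ryser's Conjecture is equivalent to the partition conjectures of Erd\H{o}s--Gy\'arf\'as--Pyber and Fujita--Furuya--Gy\'arf\'as--T\'oth. With this bounded error we obtain the first of these for four and five colours, and the second for three colours.
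\end{abstract}

\section{Introduction}
Our starting point is the following statement, which goes under Ryser's name and appears in Henderson's thesis~\cite{Hen}. All graphs are finite, $r\ge2$ is the number of colours, and $\alpha(G)$ is the independence number of $G$.

\begin{conjecture}[Ryser]
The vertices of any $r$-edge-coloured graph $G$ are covered by at most $(r-1)\alpha(G)$ monochromatic components.
\end{conjecture}

This is true for $r=2$ by K\H{o}nig's Theorem, for $r=3$ by a theorem of Aharoni~\cite{Aha}, and for complete graphs when $r\le5$~\cite{Gya,Tuz1,Tuz2}. Counterexamples have recently been announced for $r=q+1$ with $q$ a large prime~\cite{OAI}, so we regard the conjecture as a separate statement for each $r$ and $\alpha$.

Two strengthenings have received particular attention. The first asks for the covering subgraphs to have bounded diameter. It was proposed by Mili\'cevi\'c~\cite{Mil} for complete graphs and by DeBiasio, Kamel, McCourt and Sheats~\cite{DKMS} in general. DeBiasio, Gir\~ao, Haxell and Stein~\cite{DGHS} proved it for $r=2$. Pokrovskiy~\cite{Pok} then showed that for fixed $r$ and $\alpha$ it follows from Ryser's Conjecture itself, with diameter at most $9^{r^{2^{(r+\alpha)^{4r}}}}$.

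The second strengthening is older, and asks for the subgraphs to be disjoint.

\begin{conjecture}[Erd\H{o}s--Gy\'arf\'as--Pyber, \cite{EGP}]\label{Conj_EGP}
The vertices of any $r$-edge-coloured complete graph can be partitioned into at most $r-1$ monochromatic trees.
\end{conjecture}

\begin{conjecture}[Fujita--Furuya--Gy\'arf\'as--T\'oth, \cite{FFGT}]\label{Conj_FFGT}
The vertices of any $r$-edge-coloured graph $G$ can be partitioned into at most $(r-1)\alpha(G)$ monochromatic trees.
\end{conjecture}

Their authors proved Conjecture~\ref{Conj_EGP} for $r=3$ and Conjecture~\ref{Conj_FFGT} for $r=2$. Haxell and Kohayakawa~\cite{HK} showed that $r$ trees partition any sufficiently large $r$-edge-coloured complete graph. In other settings covers and partitions behave very differently. For example, two monochromatic components cover any $2$-edge-coloured complete bipartite graph, while the number of trees needed to partition one is unbounded~\cite{DKMS}. That number stays unbounded if boundedly many vertices may be left out, since a single vertex is a tree.

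We strengthen Pokrovskiy's theorem by showing that Ryser's Conjecture gives bounded diameter and disjointness simultaneously, apart from a number of vertices which does not depend on the order of the graph. It also gives any prescribed connectivity.

\begin{theorem}\label{Thm_main}
Fix $r\geq 2$ and $\alpha\geq 1$, and put $\rho=\binom{(r-1)\alpha+r}{r}$. There is a constant $C=C(r,\alpha)$ for which the following are equivalent.
\begin{enumerate}[(i)]
\item Every $r$-edge-coloured graph $G$ with $\alpha(G)\le\alpha$ satisfies Ryser's Conjecture.
\item Every such $G$ is covered by at most $(r-1)\alpha(G)$ monochromatic trees of diameter at most $2\rho+4$, with at most $C$ vertices lying in more than one tree.
\item For all $k\ge1$, every such $G$ contains at most $(r-1)\alpha(G)$ vertex-disjoint monochromatic $k$-connected subgraphs of diameter at most $14\rho+6$ which cover all but at most $Ck$ vertices.
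\end{enumerate}
\end{theorem}

In~\cite{Pok} the hypothesis is stated for $\alpha(G)=\alpha$, but the proof also applies it to smaller independence numbers, so (i) is the hypothesis used there. The linear dependence on $k$ in (iii) is best possible. When $r-1$ is a prime power, Liu, Morris and Prince~\cite{LMP} give arbitrarily large $r$-edge-coloured $K_n$ in which every monochromatic $k$-connected subgraph has at most $(n-k+1)/(r-1)$ vertices. Any $r-1$ such subgraphs miss at least $k-1$ vertices.

The known cases of Ryser's Conjecture now give unconditional results. For $k=1$, the next two corollaries are Conjecture~\ref{Conj_EGP} for $r=4,5$ and Conjecture~\ref{Conj_FFGT} for $r=3$, up to a bounded number of vertices.

\begin{corollary}
For $r\le5$, all but $O(k)$ vertices of any $r$-edge-coloured complete graph can be partitioned into at most $r-1$ monochromatic $k$-connected subgraphs of diameter $O(1)$.
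\end{corollary}

\begin{corollary}
All but $O_\alpha(k)$ vertices of any $3$-edge-coloured graph with independence number $\alpha$ can be partitioned into at most $2\alpha$ monochromatic $k$-connected subgraphs of diameter $O(\alpha^3)$.
\end{corollary}

What we prove is more general (Theorem~\ref{Thm_transfer}). It applies to any covering bound $c\alpha(G)$ with $c\ge r-1$, so it has content even when Ryser's Conjecture fails. Also, $\rho$ may be replaced by any radius which suffices for the plain covering problem. Any diameter bound for covers therefore carries over to (ii) and (iii), up to an absolute constant factor. The $r\alpha$ monochromatic stars centred on a maximum independent set always form a cover, so we get the following for every $r$.

\begin{corollary}\label{Cor_all}
All but $O_{r,\alpha}(k)$ vertices of any $r$-edge-coloured graph with independence number $\alpha$ can be partitioned into at most $r\alpha$ monochromatic $k$-connected subgraphs of diameter at most $20$.
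\end{corollary}

\section{Proof ideas and examples}
We begin with the obstacle to disjointness. Suppose that a red tree and a blue tree both need a small set $X$ in order to reach $n$ further vertices. Suppose also that each red/blue pattern of edges to $X$ occurs on $n/2^{|X|}$ of these vertices. However we divide $X$ between the trees, $n/2^{|X|}$ vertices send only blue edges to the red share and only red edges to the blue share. Neither tree can take them. Splitting a set at random, as Haxell and Kohayakawa do~\cite{HK}, avoids this when the relevant neighbourhoods have size at least a multiple of $\log n$. For a bounded error we have to use much smaller sets.

Instead we look for a bounded set $X$ to which almost every vertex sends an edge of \emph{every} colour. Given such a set, the vertices fall into boundedly many types, and we can apply Ryser's Conjecture to the types. We show that if there is no such set, then $r-1$ nearly disjoint trees can be removed so that the independence number drops, and we finish by induction.

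Building these $r-1$ trees needs a random split, so the obstacle returns. We overcome it by taking the best available $X$, which fails on $t$ vertices, say. The split then only has to work for these $t$ vertices and for boundedly many others, since the remaining vertices can be reached through $X$. This lets us use neighbourhoods of size a small multiple of $t$, whatever the value of $n$. If the independence number still never drops, we find a set which is better than $X$. The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{Sec_radius} gives a short bound on the radius needed in a plain cover.
\item Section~\ref{Sec_overlap} carries out the above argument for trees with bounded overlap.
\item Section~\ref{Sec_cores} introduces cores, which are highly connected substitutes for the vertices of $X$.
\item Section~\ref{Sec_frames} contains the main lemma (Lemma~\ref{Lem_key}) and the proof of Theorem~\ref{Thm_main}.
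\end{itemize}
Throughout, an \emph{$i$-neighbour} of $v$ is a vertex joined to $v$ in colour $i$, and $N_i(v)$ is the set of these.

\section{Components and trees of bounded radius}\label{Sec_radius}
Pokrovskiy's theorem could be used in place of this section, with a larger value of $\rho$. As in~\cite{Pok}, we repeatedly add a vertex which is far from a cover of the earlier ones. We bound the number of steps using the skew form of Bollob\'as's inequality.

\begin{theorem}[Frankl~\cite{Fra}, Kalai~\cite{Kal}]\label{Thm_skew}
Let $A_1,\dots,A_s$ be sets of size at most $r$ and $B_1,\dots,B_s$ sets of size at most $m$. If $A_j\cap B_j=\emptyset$ for all $j$ and $A_i\cap B_j\ne\emptyset$ for all $i<j$, then $s\le\binom{m+r}{r}$.
\end{theorem}

\begin{lemma}\label{Lem_radius}
Suppose that every induced subgraph of an $r$-edge-coloured graph $G$ is covered by at most $m$ of its own monochromatic components. Then $G$ is covered by at most $m$ monochromatic trees of radius at most $\rho=\binom{m+r}{r}$.
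\end{lemma}
\begin{proof}
Suppose not, and choose $v_1,\dots,v_{\rho+1}$ as follows. Given $v_1,\dots,v_{j-1}$, take a cover $\mathcal C_j$ of the graph they induce by at most $m$ monochromatic components. For each member of $\mathcal C_j$, take the ball of radius $\rho$ in $G$, in the colour of that member, about one of its vertices. These balls contain $v_1,\dots,v_{j-1}$ but do not cover $G$. Let $v_j$ lie outside them.

Let $F=G[v_1,\dots,v_{\rho+1}]$. Its monochromatic components, which we regard as labelled by their colours, have diameter at most $\rho$. Let $A_j$ consist of the $r$ components of $F$ through $v_j$. Let $B_j$ consist of the components of $F$ which extend the members of $\mathcal C_j$. Each member of $B_j$ lies in one of the balls avoided by $v_j$, so $A_j\cap B_j=\emptyset$. For $i<j$ we have $A_i\cap B_j\ne\emptyset$, because $\mathcal C_j$ covers $v_i$. This contradicts Theorem~\ref{Thm_skew}.
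\end{proof}

\section{Covers with bounded overlap}\label{Sec_overlap}
The \emph{overlap} of a family of trees is the number of vertices lying in more than one of them. A set $X$ \emph{misses} a vertex $v$ if there is a colour $i$ such that $v$ has no $i$-neighbour in $X$.

\begin{lemma}\label{Lem_dominate}
Let $G$ be $r$-edge-coloured with $\alpha(G)=a\ge1$, and put $M=(ar)^r$. Then one of the following holds.
\begin{enumerate}[(1)]
\item There are at most $r-1$ monochromatic trees of radius at most $4$, with overlap at most $M+r$, such that deleting their vertices lowers the independence number.
\item Some set of at most $M$ vertices misses at most $(2r^2M)^2$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that both fail. Among sets of size at most $M$, let $X$ miss the fewest vertices, say $t$. Then $t>(2r^2M)^2$. Put $\sigma=t/(2rM)$, so that $\sigma\geq1$ and $\sigma/r\ge\sqrt t\ge32$.

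\begin{claim}\label{Cl_witness}
Let $S\subseteq[r]$ with $|S|\le r-1$. Suppose that a set $U$ and vertices $x_i$ satisfy $U\subseteq N_i(x_i)$ for all $i\in S$. Then there is an independent set $I$ of size $a$ with $|N_i(v)\cap U|<\sigma$ for all $v\in I$ and $i\in S$.
\end{claim}
\begin{proof}
We may assume $S\ne\emptyset$. Call $v\notin U$ \emph{heavy} if $|N_i(v)\cap U|\ge\sigma$ for some $i\in S$, and fix such a colour $i(v)$. If $v$ is heavy and not missed by $X$, also fix an $i(v)$-neighbour $x(v)\in X$. For each value taken by the pair $(i(v),x(v))$, choose one vertex $v$ to represent it. Call the representatives and the missed heavy vertices \emph{special}. There are at most $t+rM\le2t$ special vertices.

Assign the vertices of $U$ independently and uniformly at random to sets $U_i$, $i\in S$. A special vertex $v$ has no $i(v)$-neighbour in $U_{i(v)}$ with probability at most $e^{-\sigma/r}$. Since $2te^{-\sqrt t}<1$, we can fix an assignment in which every special vertex has such a neighbour.

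Let $V_i$ consist of $x_i$, the set $U_i$, the heavy vertices $v$ with $i(v)=i$, and the corresponding vertices $x(v)$ where these are defined. Consider distances from $x_i$ in colour $i$ inside $V_i$. They are at most $1$ for $U_i$, at most $2$ for the special vertices with $i(v)=i$, at most $3$ for the vertices $x(v)$, and at most $4$ for the remaining vertices. So $V_i$ is spanned by a tree of colour $i$ and radius at most $4$. These trees meet only in $X\cup\{x_i:i\in S\}$. As (1) fails, some independent set $I$ of size $a$ avoids them. Its vertices lie outside $U$ and are not heavy, as required.
\end{proof}

We now build a set $X'$ which is better than $X$. For each colour $j$, we process pairs $(S,U)$ as in Claim~\ref{Cl_witness} with $j\notin S$, starting from $(\emptyset,V(G))$. To process $(S,U)$, take the set $I$ from the claim and add it to $X'$. \emph{Discard} the vertices of $U$ which lie in $I$ or are joined to $I$ in a colour from $S$. There are at most $a+a(r-1)\sigma\le ar\sigma$ of these. Then process the pair $(S\cup\{i\},U\cap N_i(x))$ for each $x\in I$ and each colour $i\notin S\cup\{j\}$.

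Since $I$ is a maximum independent set, every vertex of $U\setminus I$ has a neighbour in $I$. So each vertex of $U$ is discarded, or has a $j$-neighbour in $I$, or belongs to one of the new pairs. The recursion has depth at most $r-1$. Hence every vertex missed by $X'$ is discarded at some point.

For each $j$ we process at most $\sum_{d=0}^{r-1}(a(r-1))^d\le(ar)^{r-1}$ pairs. Therefore $|X'|\le M$, and $X'$ misses at most $r(ar)^{r-1}\cdot ar\sigma=t/2$ vertices. This contradicts the choice of $X$.
\end{proof}

In case (2) it is enough to cover a subgraph of bounded order.

\begin{lemma}\label{Lem_types}
Suppose that $X$ misses $t$ vertices of an $r$-edge-coloured graph $G$. Then there is a set $W$ of at most $|X|+t+|X|^r$ vertices such that any cover of $G[W]$ by $m$ monochromatic trees of radius at most $\rho$ extends to a cover of $G$ by $m$ monochromatic trees of radius at most $\rho+2$, with overlap at most $|W|$.
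\end{lemma}
\begin{proof}
Give each vertex $v$ which is not missed a type $(x_1,\dots,x_r)\in X^r$, where $x_i$ is an $i$-neighbour of $v$. Let $W$ consist of $X$, the missed vertices, and one vertex of each type that occurs. Take a cover of $G[W]$. For $v\notin W$, choose $v'\in W$ of the same type $(x_1,\dots,x_r)$, and a tree $T$ of the original cover which contains $v'$. Let $i$ be the colour of $T$. If $x_i$ is not yet in $T$, add it using the edge $v'x_i$. Then add $v$ using the edge $x_iv$. All added vertices are within distance $2$ of the original tree, and each vertex outside $W$ is added just once.
\end{proof}

\section{Robust subgraphs}\label{Sec_cores}
The following notion controls connectivity and diameter together.

\begin{definition}
A graph is \emph{$(k,d)$-robust} if it has more than $k$ vertices, and deleting any set of fewer than $k$ vertices leaves a graph of diameter at most $d$. For a given $k$, a \emph{core} is a monochromatic $(k,4)$-robust subgraph. A vertex is \emph{attached} to a core of colour $i$ if it has at least $k$ $i$-neighbours in that core.
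\end{definition}

A $(k,d)$-robust graph is $k$-connected and has diameter at most $d$. We find cores by the kind of density argument commonly used to find a single regular pair; see for example~\cite{PRR}.

\begin{lemma}\label{Lem_dense}
For every $\delta\in(0,1]$ there is $\gamma\in(0,1]$ with the following property. Suppose that $p\ge k/\gamma$, and that a bipartite graph with parts $A,B$ of size at most $p$ has at least $\delta p^2$ edges. Then it has a $(k,4)$-robust subgraph with at least $\gamma p$ vertices in $A$.
\end{lemma}
\begin{proof}
Fix $\theta\in(1/2,1)$ with $2^{1-\theta}(1-\delta^2/16)^\theta<1$. Put $\beta=\delta^{1/(1-\theta)}$ and $\gamma=\delta\beta/4$. Choose nonempty $X\subseteq A$ and $Y\subseteq B$ maximizing $e(X,Y)/(|X||Y|)^\theta$, and write $E=e(X,Y)$. The maximum is at least $\delta p^{2-2\theta}$. Since $E\le|X||Y|\le p^2$, this gives $|X|,|Y|\ge\beta p$ and $E\ge\delta|X||Y|$.

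For $x\in X$, maximality gives $e(X\setminus\{x\},Y)\le E(1-1/|X|)^\theta\le E(1-\theta/|X|)$. So $x$ has at least $\delta|Y|/2$ neighbours in $Y$. Likewise each $y\in Y$ has at least $\delta|X|/2$ neighbours in $X$.

Let $X'\subseteq X$ and $Y'\subseteq Y$ have sizes $\xi|X|$ and $\eta|Y|$, where $\xi,\eta\ge\delta/4$. There is an edge between $X'$ and $Y'$, since otherwise maximality and concavity would give
\[
E=e(X',Y\setminus Y')+e(X\setminus X',Y)\le E\big((\xi(1-\eta))^\theta+(1-\xi)^\theta\big)\le E\cdot2^{1-\theta}(1-\xi\eta)^\theta<E.
\]
Now delete fewer than $k$ vertices from $X\cup Y$. As $k\le\frac\delta4\min(|X|,|Y|)$, the surviving neighbourhoods of any surviving $y\in Y$ and $x\in X$ can serve as $X'$ and $Y'$. So $x$ and $y$ are at distance at most $3$, and two vertices on the same side are at distance at most $4$. Thus $X\cup Y$ spans the required subgraph.
\end{proof}

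\begin{lemma}\label{Lem_cores}
For every $\delta\in(0,1]$ there is an integer $L$ with the following property. Let $A,U$ be disjoint sets with $|A|=p\ge Lk$, and suppose that each vertex of $U$ has at least $\delta p$ $i$-neighbours in $A$. Then $A\cup U$ contains at most $L$ disjoint cores of colour $i$, with at most $Lp$ vertices in total, such that all but at most $Lp$ vertices of $U$ lie outside these cores and are attached to one of them.
\end{lemma}
\begin{proof}
Let $\gamma$ be given by Lemma~\ref{Lem_dense} for $\delta/2$, and put $L=\lceil2/(\delta\gamma)\rceil$. Take a maximal family of disjoint cores of colour $i$ in $A\cup U$, each with at least $\gamma p$ vertices in $A$ and at most $p$ in $U$. There are at most $1/\gamma$ of them, with at most $2p/\gamma$ vertices in total.

Suppose that $u\in U$ lies outside the cores and is attached to none. Then $u$ has at most $k/\gamma\le\delta p/2$ $i$-neighbours in the cores, and so at least $\delta p/2$ in the unused part of $A$. If there were $p$ such vertices, Lemma~\ref{Lem_dense} would extend the family. So at most $p+p/\gamma\le Lp$ vertices of $U$ fail the conclusion.
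\end{proof}

\section{Frames}\label{Sec_frames}
We now replace the set $X$ of Section~\ref{Sec_overlap} by a family of cores. Each core is reserved for one colour, which is what will make the final subgraphs disjoint.

\begin{definition}
A \emph{frame} is a family of vertex-disjoint cores, and its \emph{order} is their total number of vertices. A vertex is \emph{regular} if it lies outside the frame and, for each of the $r$ colours, is attached to a core of that colour in the frame. All other vertices are \emph{exceptional}.
\end{definition}

The empty family is a frame. A frame of order at most $Mk$ has at most $M$ cores. The next lemma is the analogue of Lemma~\ref{Lem_dominate}.

\begin{lemma}\label{Lem_key}
For all $r\geq2$ and $a\ge1$ there are integers $M,K$ such that, for every $k\geq1$ and every $r$-edge-coloured graph $G$ with $\alpha(G)=a$, one of the following holds.
\begin{enumerate}[(1)]
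\item There are at most $r-1$ disjoint monochromatic $(k,20)$-robust subgraphs such that deleting their vertices, and at most $Kk$ others, lowers the independence number.
\item $G$ has a frame of order at most $Mk$ with at most $Kk$ exceptional vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be given by Lemma~\ref{Lem_cores} for $\delta=1/(2ar)$, and put
\[
N=r(rL)^{r-1},\qquad M=aL^2N,\qquad q=Lk,\qquad p=aq.
\]
Choose $K\ge\max\{2(r+3)M,\,8ar^2N\}$ so that $2t\exp(-t/(32ar^2N))<1$ for all $t\ge K$.

Suppose that (1) and (2) fail. Among frames of order at most $Mk$, let $\mathcal Q$ have the fewest exceptional vertices, say $t$. Then $t>Kk$. Put $\sigma=t/(4arN)$, so that
\begin{equation}\label{Eq_sigma}
\sigma/r\ge2k\qquad\text{and}\qquad 2te^{-\sigma/(8r)}<1.
\end{equation}
A \emph{task} consists of a set $S$ of at most $r-1$ colours, a core $R_i$ of colour $i$ for each $i\in S$, and a vertex set $U$. We require the $R_i$ to be disjoint from each other, from $\mathcal Q$ and from $U$. We also require each vertex of $U$ to be attached to every $R_i$.

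\begin{claim}\label{Cl_robust}
Take a task, and a set $\Phi$ of at most $2Mk$ vertices which contains $V(\mathcal Q)$ and is disjoint from $U$. Then there is a set $A$, which is the union of $q$ disjoint independent sets of size $a$, such that $A$ avoids $\Phi$ and all the $R_i$, and $|N_i(v)\cap U|<\sigma$ for all $v\in A$ and $i\in S$.
\end{claim}
\begin{proof}
Call a vertex $v$ \emph{heavy} if it lies outside $U$, $\Phi$ and the $R_i$, and $|N_i(v)\cap U|\ge\sigma$ for some $i\in S$. Fix such a colour $i(v)$. If $v$ is heavy and regular, assign it to a core of $\mathcal Q$ of colour $i(v)$ to which it is attached. Let $W_Q$ be the set of vertices assigned to $Q$. Say that $Q$ is \emph{used} if $|W_Q|\ge k$, and in that case choose $k$ representatives from $W_Q$. Call the representatives and the exceptional heavy vertices \emph{special}. There are at most $t+Mk\le2t$ special vertices.

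If $S\neq\emptyset$, assign the vertices of $U$ independently and uniformly at random to sets $U_i$, $i\in S$. For a special vertex $v$, the number of its $i(v)$-neighbours in $U_{i(v)}$ is binomial with mean $\mu\ge\sigma/r\ge2k$. By Chernoff's bound, it is less than $k$ with probability at most $e^{-\mu/8}$. By (\ref{Eq_sigma}), we can fix an assignment in which this number is at least $k$ for every special $v$.

For $i\in S$, let $H_i$ be the graph formed by all edges of colour $i$ on the union of the following sets:
\begin{itemize}
\item $V(R_i)$ and $U_i$;
\item the exceptional heavy vertices $v$ with $i(v)=i$;
\item $V(Q)$ and $W_Q$, for each used core $Q$ of colour $i$.
\end{itemize}
The $H_i$ are pairwise disjoint. Delete fewer than $k$ vertices from $H_i$, and consider distances to what remains of $R_i$. Surviving vertices of $U_i$ have distance $1$, so surviving special vertices have distance at most $2$. Each used core $Q$ of colour $i$ has a surviving representative, which has a surviving neighbour in $Q$. So surviving vertices of $Q$ have distance at most $3+4=7$, and those of $W_Q$ have distance at most $8$. The diameter is therefore at most $8+4+8$, and $H_i$ is $(k,20)$-robust.

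Obtain $G'$ from $G$ by deleting the $H_i$, the set $\Phi$, and the sets $W_Q$ for unused $Q$. Apart from the $H_i$, this deletes at most $3Mk$ vertices. Take a maximal family of disjoint independent sets of size $a$ in $G'$. If it had fewer than $q$ members, then deleting them as well would give (1), since $3Mk+p\le Kk$. So we may let $A$ be the union of $q$ members. No vertex of $G'$ is heavy, and when $S\ne\emptyset$ none lies in $U$. Hence $A$ is as claimed.
\end{proof}

We now build a frame $\mathcal Q'$ which is better than $\mathcal Q$. Initially $\mathcal Q'$ is empty, and at each moment $\Phi$ denotes $V(\mathcal Q)\cup V(\mathcal Q')$. For each colour $j$ in turn, we process tasks with $j\notin S$ one at a time, starting from the task with $S=\emptyset$ and $U=V(G)$. A task is processed as follows.

First remove $\Phi$ from $U$, and take the set $A$ given by Claim~\ref{Cl_robust}. \emph{Discard} the vertices of $U\cap A$, and those vertices of $U$ which send more than $q/2$ edges with colours in $S$ to $A$. There are at most $pr\sigma$ such edges, so this discards at most $p+2ar\sigma$ vertices.

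Since $\alpha(G)=a$, each remaining vertex of $U$ has a neighbour in each of the $q$ independent sets forming $A$. It therefore has at least $q/(2r)=\delta p$ $i$-neighbours in $A$ for some $i\notin S$. Partition the remaining vertices into sets $U^i$, $i\notin S$, accordingly. Apply Lemma~\ref{Lem_cores} to $A$ and $U^i$, separately for each $i\notin S$. Discard the at most $Lp$ vertices of $U^i$ which fail its conclusion.

Add the cores obtained for $i=j$ to $\mathcal Q'$. They avoid the current set $\Phi$, so $\mathcal Q'$ remains a frame. For each core $R$ obtained for a colour $i\ne j$, create a new task. Its colour set is $S\cup\{i\}$, its cores are the old ones together with $R$, and its vertex set consists of the undiscarded vertices of $U^i$ attached to $R$. This is a task, because $R$ lies in $A\cup U^i$ and so avoids $\mathcal Q$ and the old cores. (Cores belonging to different tasks are allowed to meet.)

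A task creates at most $(r-1)L$ new ones, and none if $|S|=r-1$. Over all $j$, the number of tasks is thus at most $r\sum_{d=0}^{r-1}((r-1)L)^d\le N$. Each adds at most $Lp$ vertices to $\mathcal Q'$, so $\mathcal Q'$ always has order at most $NLp=Mk$. In particular $|\Phi|\le2Mk$ throughout, as the claim requires.

Consider a vertex which lies outside the final set $\Phi$ and is never discarded. For each $j$, it is passed from task to task until it is attached to a core of colour $j$ in $\mathcal Q'$. So it is regular for $\mathcal Q'$. The number of exceptional vertices of $\mathcal Q'$ is therefore at most
\[
2Mk+N(p+2ar\sigma+rLp)\le(r+3)Mk+t/2<t.
\]
This contradicts the choice of $\mathcal Q$.
\end{proof}

Given a frame, a cover of an auxiliary graph can be turned into disjoint subgraphs of $G$.

\begin{lemma}\label{Lem_partition}
Suppose that every $r$-edge-coloured graph with independence number at most $a$ is covered by at most $m$ monochromatic trees of radius at most $\rho$. Let $G$ be $r$-edge-coloured with $\alpha(G)\le a$, and take a frame in $G$ of order at most $Mk$. Then $G$ contains at most $m$ disjoint monochromatic $(k,14\rho+6)$-robust subgraphs which cover all but at most $3rM^{2r+1}k$ of the regular vertices.
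\end{lemma}
\begin{proof}
For each regular vertex, choose one core of each colour in the frame to which it is attached. This divides the regular vertices into at most $h=M^r$ classes. Write $Q_i(T)$ for the core of colour $i$ chosen by the class $T$. Put $b=3Mk$, and call a class \emph{large} if it has at least $rhb$ vertices. The other classes contain at most $rh^2b=3rM^{2r+1}k$ vertices, so it suffices to cover the large ones.

Define an $r$-edge-coloured graph $F$ whose vertices are the large classes. Join two of them if $G$ has a monochromatic matching of size $b$ between them, and give the edge the colour of one such matching. We claim that $\alpha(F)\le a$. Indeed, take an independent set of $F$. For each two of its classes and each colour, delete the vertices of a maximal matching of that colour between them. Each class loses fewer than $rhb$ vertices, and one surviving vertex from each class gives an independent set in $G$.

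So $F$ is covered by at most $m$ monochromatic trees of radius at most $\rho$. Fix a centre for each tree, and give single-vertex trees an arbitrary colour. For each colour $i$, define a graph $\Gamma_i$ on the cores of colour $i$ in the frame by joining $Q_i(T)$ to $Q_i(T')$ whenever these are distinct and $TT'$ is an edge of $F$ of colour $i$. Call $Q_i(T)$ a \emph{root} if $T$ is the centre of one of the trees of colour $i$. Grow a breadth-first forest in $\Gamma_i$ from the roots, to depth $\rho$, with one root in each component. If $T$ lies in a tree of colour $i$, then $Q_i(T)$ belongs to this forest. The $r$ forests have at most $m$ components in total, and fewer than $M$ edges.

For each edge $QQ'$ of the forest of colour $i$, there is a matching of size $b$ and colour $i$ from regular vertices attached to $Q$ to regular vertices attached to $Q'$. Choose $k$ of its edges, and call them the \emph{links} of $QQ'$. All the links together use fewer than $2Mk$ vertices, and $b=3Mk$, so we can greedily choose them to be pairwise vertex-disjoint.

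For each component of a forest, take the vertices of its cores and of its links. If a vertex of a large class $T$ lies in no link, choose a tree containing $T$, of colour $i$ say, and add the vertex to the component containing $Q_i(T)$. We obtain at most $m$ disjoint vertex sets which cover the large classes. Let $H$ be the graph formed on one of these sets by all edges of the corresponding colour. Each vertex of $H$ lies in, or is attached to, a core of $H$.

Delete fewer than $k$ vertices from $H$. For each forest edge, some link survives, and its ends have surviving neighbours in the two cores. So the two cores are joined by a path of length $3$. Each core still has diameter at most $4$. By induction, every surviving vertex of a core at depth $d$ is within distance $7d$ of what remains of the root. Every surviving vertex of $H$ is then within distance $7\rho+1$ of it, and the diameter is at most $2(7\rho+1)+4=14\rho+6$.
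\end{proof}

Induction on the independence number now gives the general form of our result.

\begin{theorem}\label{Thm_transfer}
For all $r\geq2$ and $\alpha\geq1$ there is $C=C(r,\alpha)$ with the following property. Let $c\ge r-1$ be real and $\rho\ge1$ an integer. Suppose that every $r$-edge-coloured graph $G$ with $\alpha(G)\le\alpha$ is covered by at most $c\alpha(G)$ monochromatic trees of radius at most $\rho$. Then every such $G$ satisfies the following.
\begin{enumerate}[(a)]
\item $G$ is covered by at most $c\alpha(G)$ monochromatic trees of radius at most $\max\{4,\rho+2\}$, with overlap at most $C$.
\item For all $k\ge1$, there are at most $c\alpha(G)$ disjoint monochromatic $(k,14\rho+6)$-robust subgraphs which cover all but at most $Ck$ vertices of $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $a=\alpha(G)$, with a constant depending only on $r$ and $a$. When $a=0$ the graph is empty, so let $a\geq1$.

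For (a), apply Lemma~\ref{Lem_dominate}. In case (1), delete the vertices of the given trees and apply induction to the remaining graph. We use at most $(r-1)+c(a-1)\le ca$ trees, and the overlap grows by at most $(ar)^r+r$. In case (2), Lemma~\ref{Lem_types} gives a set $W$ whose size is bounded in terms of $r$ and $a$. By hypothesis $G[W]$ is covered by at most $ca$ monochromatic trees of radius at most $\rho$, and this cover extends as required.

For (b), apply Lemma~\ref{Lem_key}. In case (1), delete the given subgraphs and the at most $Kk$ other vertices, and apply induction. Again we use at most $ca$ subgraphs, and they are all $(k,14\rho+6)$-robust because $14\rho+6\ge20$. In case (2), Lemma~\ref{Lem_partition} with $m=\lfloor ca\rfloor$ leaves at most $(K+3rM^{2r+1})k$ vertices uncovered.
\end{proof}

Corollary~\ref{Cor_all} is the case $c=r$, $\rho=1$ of part (b). It remains to deduce the main theorem.

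\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Let $C$ be the constant from Theorem~\ref{Thm_transfer}. If (i) holds, then Lemma~\ref{Lem_radius} gives the hypothesis of that theorem with $c=r-1$ and $\rho=\binom{(r-1)\alpha+r}{r}\ge3$. Parts (a) and (b) then give (ii) and (iii). Clearly (ii) implies (i).

Finally assume (iii), and let $G$ be $r$-edge-coloured with $\alpha(G)\le\alpha$. Replace each vertex by an arbitrarily coloured clique on more than $C$ vertices, and each edge by a complete bipartite graph of the same colour. The independence number does not change. By (iii) with $k=1$, at most $(r-1)\alpha(G)$ monochromatic connected subgraphs together meet all the cliques. Each of them projects into a monochromatic component of $G$, and these components cover $G$.
\end{proof}

\section{Concluding remarks}
We have not been able to remove the bounded error, so Conjecture~\ref{Conj_EGP} for $r=4,5$ and Conjecture~\ref{Conj_FFGT} for $r=3$ are not settled here. Our argument discards or shares a bounded set of vertices, and gives no information on how to partition that set. The proof gives overlap $(r\alpha)^{O(r^2)}$ in Theorem~\ref{Thm_main}(ii), and we made no attempt to optimize the constant in (iii). It would be interesting to know whether both can be made linear in $\alpha$ for fixed $r$.

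We also leave open the question, raised in~\cite{DKMS,Pok}, of whether the diameter needs to depend on $\alpha$ when Ryser's Conjecture holds. By Theorem~\ref{Thm_transfer} and the blow-up argument above, the answer is the same for plain covers as for almost-partitions into highly connected subgraphs, since the best possible diameters in the two problems differ by at most an absolute constant factor.

\end{document}
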